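\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\pcl}{\mathsf{pcl}}
\newcommand{\el}{\mathsf{el}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\Star}{\mathsf{Star}}
\newcommand{\Unf}{\mathsf{Unf}}
\newcommand{\res}{{\upharpoonright}}

\title{On Deciding Ground Interpolation and Amalgamation\\ in Horn Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an algorithm that decides whether a finite set of function-free Horn clauses has ground interpolation, or equivalently the amalgamation property. This answers a question of Bodirsky, Rydval and Schrottenloher. The algorithm matches the known lower bounds: the problem is \textsc{2ExpTime}-complete, and \textsc{ExpTime}-complete for every fixed arity bound of at least three. Decidability extends to Horn theories with function symbols of bounded term depth, to general ground interpolation, and to the existence of a model completion. With one unrestricted unary function symbol, ground interpolation is undecidable even for local theory extensions.
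\end{abstract}

\section{Introduction}

Verification tools use interpolants to turn the unsatisfiability of a formula $A\wedge B$ into a candidate invariant \cite{McM}. These tools mostly work with quantifier-free formulae, so they need background theories in which ground formulae have ground interpolants. Such theories are often written for one application, as a list of axioms. One then has to find out whether ground interpolants exist.

Sofronie-Stokkermans \cite{SS08,SS18} and Totla and Wies \cite{TW} reduce interpolation in an extension $\T_0\cup\K$ to interpolation in the base theory $\T_0$. The reduction requires that $\T_0$ has (general) ground interpolation and that the instances of $\K$ can be separated into an $A$-part and a $B$-part. The symbol elimination method of \cite{SS18} similarly requires quantifier elimination in $\T_0$ or in a model completion of $\T_0$. All these requirements are closely tied to amalgamation properties \cite{Bac,BGR,SS18}. Amalgamation is a statement about models of every size, however, and it is usually proved by hand for each new theory. We ask whether it can be checked automatically.

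For universal sentences with only unary and binary predicates, amalgamation is decidable \cite{Lac,BKS}. From arity three on, the axioms can carry out arbitrarily long computations inside an amalgam, and the argument for the binary case breaks down. Bodirsky, Rydval and Schrottenloher proved that the related joint embedding property is undecidable for relational universal Horn sentences. They asked whether amalgamation is decidable for these sentences \cite[Question~1]{BRS}. Rydval gave a procedure that is conditional on a hypothesis about Ramsey expansions \cite{Ryd1}. He also proved \textsc{ExpTime} and \textsc{2ExpTime} lower bounds for Horn sentences in \cite{Ryd2}, where decidability is listed as open.

\medskip\noindent We prove the following results.
\begin{itemize}
\item Ground interpolation and general ground interpolation are decidable for function-free Horn theories. Equivalently, amalgamation and strong amalgamation are decidable. Our upper bounds match the lower bounds of \cite{Ryd2} (Theorem~\ref{thm:main}).
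\item Both properties remain decidable for Horn theories of bounded term depth, which include all Horn theories over stratified signatures. The existence of a model completion is also decidable (Corollary~\ref{cor:mc}).
\item Ground interpolation is undecidable for local extensions of function-free Horn theories by flat, linear Horn clauses with one unary function (Theorem~\ref{thm:undec}).
\end{itemize}
The main idea is to apply amalgamation to an infinite unfolding of a pair of models, cut in a different direction from the original pair. This yields a \emph{gluing property}. It is necessary for amalgamation and can be tested on small structures. When it holds, the search for a failure of amalgamation becomes a finite fixpoint computation.

Unfoldings and fixpoints over finitely many types are familiar from Datalog containment \cite{CV}. We also use the standard chain construction of existentially closed structures. The new ingredients are the gluing property and the anchors used to state it.

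\medskip\noindent\emph{Outline.} Section~\ref{sec:prelim} fixes terminology. Section~\ref{sec:horn} reduces ground interpolation to a property of rule systems. Section~\ref{sec:gluing} establishes the gluing property, on which the decision procedure of Section~\ref{sec:decide} is built. Section~\ref{sec:ext} draws the consequences for theories and their extensions.

\section{Preliminaries}\label{sec:prelim}

Signatures are finite. A signature for a theory is either one-sorted, or many-sorted with a ground term of every sort. All maps and substitutions respect sorts. A \emph{Horn theory} is a finite set of universally closed clauses $\alpha_1\wedge\dots\wedge\alpha_m\to\alpha_0$, where the $\alpha_i$ are atoms (possibly equations) and $\alpha_0$ may also be $\bot$. It is \emph{function-free} if its only function symbols are constants. We write $|X|$ for the universe of a structure and $\#U$ for the cardinality of a set.

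\begin{defi}[Ground Interpolation]
A theory $\T$ has \emph{ground interpolation} if the following holds for all ground formulae $A,B$ with additional constants. If $A\wedge B\models_\T\bot$, then $A\models_\T I$ and $I\wedge B\models_\T\bot$ for some ground formula $I$ whose additional symbols occur in both $A$ and $B$. It has \emph{general ground interpolation} if the same holds when $A$ and $B$ may also contain additional uninterpreted functions and predicates.
\end{defi}

\begin{defi}[Sub-Amalgamation]
A theory $\T$ has \emph{sub-amalgamation} if any two models $\A,\B$ of $\T$ that intersect in a common substructure $\Cc$ have embeddings into a model of $\T$ that agree on $\Cc$. The substructure may be empty if there are no constants. Sub-amalgamation is \emph{strong} if the embeddings can be chosen so that their images meet only in the image of $\Cc$.
\end{defi}

\begin{thm}[\cite{Bac,BGR}]\label{thm:bgr}
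Ground interpolation is equivalent to sub-amalgamation. General ground interpolation is equivalent to strong sub-amalgamation.
\end{thm}

The usual proofs of this theorem, by diagrams, do not depend on the number of sorts. The following observation is standard (cf.\ \cite{BGR}).

\begin{lem}\label{lem:strong}
$\T$ has strong sub-amalgamation iff $\T$ has sub-amalgamation after one new unary predicate for each sort is added to its signature.
\end{lem}
\begin{proof}
In a strong amalgam, interpret each new predicate as the union of its two images. Conversely, let the new predicates hold exactly on $|\A|\setminus|\Cc|$ in $\A$ and nowhere in $\B$. Every amalgam of these expansions is strong.
\end{proof}

\noindent\textbf{Rule systems.} A \emph{rule system} $\Phi$ is a finite set of Horn clauses without function symbols, constants, equality or $\bot$. Nullary predicates are allowed. We regard a structure $X$ for $\Phi$ as a possibly empty universe $|X|$ together with a set of atoms over it. Unions and inclusions refer to both universes and atoms. We write $X\res U$ for the substructure induced on $U\cap|X|$, and $\el(\alpha)$ for the set of elements of an atom $\alpha$.

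A \emph{model} is a structure closed under all instances of the rules. Induced substructures of models are models. The \emph{closure} $\cl(X)$ is the least model on $|X|$ containing $X$. Each of its atoms has a finite derivation from $X$. A homomorphism $X\to Y$ is also a homomorphism $\cl(X)\to\cl(Y)$.

\begin{defi}[Amalgamating Rule System]
Two models $M,N$ are \emph{compatible} if they induce the same structure on $|M|\cap|N|$, including the nullary atoms. The system $\Phi$ \emph{amalgamates} if, for all compatible $M,N$, the closure $\cl(M\cup N)$ induces $M$ on $|M|$ and $N$ on $|N|$.
\end{defi}

Since derivations are finite, it suffices to check this for finite $M,N$. It also suffices to find any model on $|M|\cup|N|$ that induces $M$ and $N$.

\section{Ground Interpolation and Amalgamation in Horn Theories}\label{sec:horn}

\subsection{From Theories to Rule Systems}

Variables have depth $0$, and each function symbol, including a constant, adds one to the depth.

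\begin{defi}[Bounded Term Depth]
A Horn theory $\T$ has \emph{bounded term depth} if, for some $d\geq1$, every term of depth $d+1$ is equal modulo $\T$ to a term of depth at most $d$ with no new variables.
\end{defi}

\begin{exa}
Function-free theories have bounded term depth. So do theories over \emph{stratified} signatures, where the graph leading from the argument sorts of each function to its result sort is acyclic. Further examples are posets with a closure operator, and two posets of different sorts with a Galois connection between them.
\end{exa}

We translate such a theory into a rule system $\Phi_\T$. Equality becomes an ordinary predicate; compare the reduction in \cite{Ryd1}.

Up to renaming, there are finitely many terms $t$ of depth $d+1$ without repeated variables. For each choose a $\T$-equal term $t{\downarrow}$ as in the definition. Extend ${\downarrow}$ to all terms of depth $d+1$ by identifying variables, and put $t{\downarrow}=t$ for terms of smaller depth. If $\T$ has bounded term depth, then $d$ and ${\downarrow}$ can be found by enumerating proofs.

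For a set $U$, let $\mathcal N(U)$ be the algebra of terms of depth at most $d$ with variables in $U$, where $f$ maps $(t_1,\dots,t_n)$ to $f(t_1,\dots,t_n){\downarrow}$. Each of these terms evaluates to itself, and evaluation commutes with maps between sets of variables.

The system $\Phi_\T$ has a nullary predicate for $\bot$. Up to renaming, it also has one predicate for each atom or equation that has no repeated variables and whose terms have depth at most $d$. Thus a structure on $U$ is a set of atoms and equations over $\mathcal N(U)$, possibly together with $\bot$.

To obtain the rules, take the clauses of $\T$, the equivalence and congruence axioms for $\approx$, and the clauses saying that $\bot$ implies every atom. Substitute terms of depth at most $d$ for their variables in all possible ways, using distinct new variables at all variable positions of these terms. Then evaluate the terms in $\mathcal N$. Up to renaming this gives finitely many rules, with two properties.
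\begin{enumerate}
\item[(T1)] If $\A\models\T$ and $g:U\to|\A|$, then the atoms over $U$ that are true under $g$ form a model of $\Phi_\T$. This is because every rule is valid in $\T$.
\item[(T2)] If $M$ is a model of $\Phi_\T$ with nonempty universe and $\bot\notin M$, then $\A_M=\mathcal N(|M|)/{\approx}$, with the relations given by $M$, is a model of $\T$. The atoms of $M$ are exactly those true in $\A_M$.
\end{enumerate}

\begin{thm}\label{thm:translate}
For a Horn theory $\T$ of bounded term depth, the following are equivalent:
\begin{enumerate}
\item[(1)] $\T$ has sub-amalgamation.
\item[(2)] The class of finite models of $\T$ has sub-amalgamation.
\item[(3)] $\Phi_\T$ amalgamates.
\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2) holds because finitely generated models of $\T$ are finite.

(2)$\Rightarrow$(3). Let $M,N$ be finite and compatible. If one universe is empty, there is nothing to prove. If one model contains $\bot$, then both contain all atoms over their universes, and again there is nothing to prove. Otherwise, compatibility says that $|M|\cap|N|$ generates isomorphic substructures of $\A_M$ and $\A_N$. Amalgamate over them and apply (T1) to the resulting map from $|M|\cup|N|$. This gives a model inducing $M$ and $N$.

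(3)$\Rightarrow$(1). Let $\A,\B$ intersect in a common substructure. By (T1) for the identity maps, they give compatible models $M,N$. The model $E=\cl(M\cup N)$ induces both, so $\bot\notin E$. The natural maps from $\A$ and $\B$ to $\A_E$ preserve and reflect all atoms with terms of depth at most $1$. Hence they are embeddings, and they agree on the common part.
\end{proof}

From here to the end of Section~\ref{sec:decide} we fix a rule system $\Phi$.

\subsection{Amalgamation Along Trees}

\begin{lem}\label{lem:tree}
Assume that $\Phi$ amalgamates. Let $M=\bigcup_v M_v$ be a union of models.
\begin{enumerate}
\item[(1)] Suppose that the indices are the nodes of a tree, that models at adjacent nodes are compatible, and that each element occurs at a connected set of nodes. Then $\cl(M)$ induces $M_v$ on $|M_v|$ for every $v$.
\item[(2)] Suppose that all $M_v$ contain a set $P$, induce the same structure on it, and are pairwise disjoint outside it. Then $\cl(M)\res U=\cl(M\res U)$ whenever $P\subseteq U\subseteq|M|$.
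\end{enumerate}
\end{lem}
\begin{proof}
(1) Derivations are finite, so we may assume that the tree is finite. Add its nodes one leaf at a time. The model at a new leaf meets the closure built so far only in elements of its parent. By induction the two are compatible, so the closure of their union induces both.

(2) Put $E=\cl(M\res U)$. Apply (1) to the models $M_v\res U$, arranged in any tree. This shows that $E$ is compatible with every $M_v$. Now apply (1) to the tree with centre $E$ and leaves $M_v$. It gives $\cl(M)\res U=\cl(E\cup M)\res U=E$.
\end{proof}

\subsection{Split Structures}

We colour elements as \emph{$A$-local}, \emph{$B$-local} or \emph{shared}. \emph{Side $A$} consists of the $A$-local and the shared elements, and \emph{side $B$} is defined likewise. An atom or rule instance is \emph{pure} if all its elements lie on one side, and \emph{mixed} otherwise.

\begin{defi}[Split Structure, Gap]
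A \emph{split structure} is a coloured structure $X$ all of whose atoms are pure. Its \emph{pure closure} $\pcl(X)$ is its closure under pure rule instances. We call $X$ \emph{saturated} if $X=\pcl(X)$. A \emph{gap} of $X$ is a pure atom in $\cl(X)\setminus\pcl(X)$.
\end{defi}

Homomorphisms of split structures are required to preserve colours. They are then also homomorphisms between the pure closures. A saturated split structure is the same thing as a pair of compatible models, and $\cl(X)=\cl(\pcl(X))$. This gives the following.

\begin{lem}\label{lem:gap}
If $\Phi$ amalgamates, no split structure has a gap. Otherwise some finite saturated split structure has a gap. \qed
\end{lem}

\begin{exa}
Consider the rules
\[ P(y,x)\wedge Q(z,x)\to R(y,z,x),\qquad R(y,z,x)\wedge E(y,x,x')\wedge F(z,x,x')\to R(y,z,x'). \]
If $a$ is $A$-local and $b$ is $B$-local, the mixed atom $R(a,b,c)$ records a path of shared elements present on both sides. The shortest such path can be arbitrarily long. Other rules may use $R(a,b,c)$ to derive a pure atom. To decide amalgamation, we must determine whether pure instances always derive that atom as well, whatever the path.
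\end{exa}

\section{Anchors and the Gluing Property}\label{sec:gluing}

Let $r\geq2$ bound the arities in $\Phi$. Let $q\geq1$ bound the number of predicates and of sorts, $k\geq1$ the number of variables in a rule, and $p\geq1$ the number of premises. There are at most $\nu(n)=qn^r$ atoms over $n\geq1$ elements. Put
\[ w=r+r^2\nu(r^2),\qquad n_1=k+(3p+2)w,\qquad n_2=w+r^2+3w\,\nu(w+r^2). \]

\subsection{Traces and Anchors}

Let $X$ be a saturated split structure and $S\subseteq|X|$ with $\#S\leq r$. Let $W$ be a set of shared elements of $X$ containing the shared elements of $S$. We define $\Star(X,S,W)$ as the union of $r$ copies of $X\res(S\cup W)$ that have exactly $W$ in common. In copy number $\ell$, a local element $x\in S$ is renamed $(x,\ell)$.

\begin{defi}[Trace]
The \emph{trace} $\tr(X,S,W)$ is the structure induced by $\cl(\Star(X,S,W))$ on the shared elements of $S$ and the elements $(x,\ell)$.
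\end{defi}

A trace has at most $r^2$ elements, and its universe does not depend on $W$. Homomorphisms of split structures induce homomorphisms of stars. Therefore
\begin{equation}\label{eq:mon}
\tr(Y,S,W)\subseteq\tr(X,S,W')\quad\text{if some homomorphism } h:Y\to X \text{ fixes } S \text{ and has } h(W)\subseteq W'.
\end{equation}
Here and below, a map \emph{fixes} a set if it fixes each of its elements.

\begin{defi}[Anchor, Type]
The set $W$ is an \emph{anchor} for $S$ in $X$ if $\#(S\cup W)\leq w$ and
\[ \tr(X,S,W\cup V)=\tr(X,S,W) \]
for every set $V$ of at most $r^2$ shared elements of $X$. Its \emph{type} is the pair $(X\res S,\ \tr(X,S,W))$.
\end{defi}

\begin{exa}
Let $\Phi$ say that $<$ is transitive, and let $S=\{a,b\}$ with $a$ $A$-local and $b$ $B$-local. The trace contains $(a,1)<(b,1)$ iff $a<c<b$ for some $c\in W$. So an anchor must contain such a $c$ whenever $X$ has one. In this sense anchors play the role of the separating terms of \cite{SS08}.
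\end{exa}

\begin{lem}\label{lem:anchor}
Let $X,Y$ be saturated split structures, possibly infinite.
\begin{enumerate}
\item[(1)] Every $S\subseteq|X|$ with $\#S\leq r$ has an anchor in $X$.
\item[(2)] Let $W$ be an anchor for $S$ in $X$. Suppose that $X\res(S\cup W)\subseteq Y$ and that some homomorphism $h:Y\to X$ fixes $S\cup W$. Then $W$ is an anchor for $S$ in $Y$, of the same type.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Start with the shared elements of $S$. As long as adding at most $r^2$ shared elements enlarges the trace, add them. This happens at most $\nu(r^2)$ times.

(2) The structures $X$ and $Y$ agree on $S\cup W$. For a set $V$ of at most $r^2$ shared elements of $Y$, (\ref{eq:mon}) gives
\[ \tr(Y,S,W)\subseteq\tr(Y,S,W\cup V)\subseteq\tr(X,S,W\cup h(V))=\tr(X,S,W)=\tr(Y,S,W).\qedhere \]
\end{proof}

In particular, an anchor and its type are preserved on passing to any induced substructure that contains $S\cup W$.

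\subsection{Amalgamation and Gluing}

A \emph{piece} is a triple $(X,S,W)$, where $X$ is a finite saturated split structure and $W$ is an anchor for $S$ in $X$. Its type is the type of that anchor. Two pieces $(X_1,S,W_1)$ and $(X_2,S,W_2)$ \emph{match} if they have the same type and $|X_1|\cap|X_2|=S$.

\begin{defi}[Gluing Property]
$\Phi$ has the \emph{gluing property} if, for all matching pieces as above, the union $X=X_1\cup X_2$ satisfies:
\begin{enumerate}
\item[(G1)] $\pcl(X)$ induces $X_j$ on $|X_j|$ for $j=1,2$.
\item[(G2)] Every atom of $\pcl(X)$ belongs to $\pcl(X\res U)$ for some $U$ with $\#U\leq3w$.
\end{enumerate}
\end{defi}

\begin{thm}\label{thm:gluing}
If $\Phi$ amalgamates, then it has the gluing property.
\end{thm}
\begin{proof}
Let $(X_1,S,W_1)$ and $(X_2,S,W_2)$ match, and put $X=X_1\cup X_2$.

Consider the infinite rooted tree in which every node has one child for each set of at most $r$ shared elements of $X$. Write $u(v)$ for the set that labels the child $v$, and put $u(v)=\emptyset$ at the root. Assign side $A$ to nodes of even depth and side $B$ to nodes of odd depth.

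For $D\in\{X,X_1,X_2\}$ and a set $G$ of shared elements of $D$, define the \emph{unfolding} $\Unf(D,G)$ as follows. For each node $v$, take a copy $D^v$ of the structure induced by $D$ on the side of $v$. Denote its elements by $x^v$. If $v$ is a child of $v'$, identify $x^v$ with $x^{v'}$ for all $x\in(G\cup u(v))\cap|D|$. The unfolding is the union of these copies. Each $x\in G$ has a single copy, which we still call $x$. Copies of local elements are never identified.

Put $Y=\Unf(X,W_1\cup W_2)$, $Y_j=\Unf(X_j,W_j)$ and $M_j=\cl(Y_j)$. Since $(W_1\cup W_2)\cap|X_j|=W_j$, we have $Y=Y_1\cup Y_2$. The set $Z=|Y_1|\cap|Y_2|$ consists of all copies of elements of $S$. Each $X_j^v$ is a model, so Lemma~\ref{lem:tree}(1) shows that $M_j$ induces $X_j^v$ on $|X_j^v|$.

\medskip\noindent\emph{Claim 1. If $\alpha\in\pcl(X)$ lies on the side of $v$, then its copy $\alpha^v$ belongs to $\cl(Y)$.}

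We use induction on the derivation of $\alpha$, for all $v$ at once. The claim is clear for $\alpha\in X$. If $\alpha$ is derived by an instance on the side of $v$, apply the copy of that instance at $v$. Otherwise it is derived by an instance on the other side, so all its elements are shared. Take the child $v'$ of $v$ with $u(v')=\el(\alpha)$. The previous case applies at $v'$, and $\alpha^{v'}=\alpha^v$.

\medskip\noindent\emph{Claim 2. For every $\beta\in M_j$ there is a set $V$ of at most $r^2$ shared elements of $X_j$ such that
\[ h(\beta)\in\cl\bigl(Y'\res(W_j\cup V\cup\el(h(\beta)))\bigr), \]
where $Y'=\Unf(X_j,W_j\cup V)$ and $h:Y_j\to Y'$ is the homomorphism $x^v\mapsto x^v$.}

For each element of $\beta$, mark one node at which it occurs. At most $r$ nodes are marked. Let $V$ be the union of the sets $u(v)\cap|X_j|$ over the marked nodes $v$. Put $G=W_j\cup V$ and $U=G\cup\el(h(\beta))$.

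Delete the edge from each marked node to its parent, if it has one. Each resulting component $c$ contains at most one marked node. Let $N_c$ be the closure of the union of the copies in $Y'$ at the nodes of $c$. By Lemma~\ref{lem:tree}(1), $N_c$ induces each of those copies. Only elements of $G$ are identified across a deleted edge. So the models $N_c$ agree on $G$ and are pairwise disjoint outside $G$.

We have $h(\beta)\in\cl(Y')=\cl(\bigcup_cN_c)$. Lemma~\ref{lem:tree}(2) therefore gives $h(\beta)\in\cl(\bigcup_c N_c\res U)$. The set $U\cap|N_c|$ lies in a single copy: the one at the marked node of $c$, or any copy in $c$ if there is no marked node. Hence $N_c\res U\subseteq Y'\res U$, which proves the claim.

\medskip\noindent\emph{Claim 3. $M_1$ and $M_2$ are compatible.}

Let $\beta$ be an atom over $Z$. Let $v_1,\dots,v_m$, with $m\leq r$, be the distinct nodes at which its local elements occur. Obtain $\beta^*$ by replacing each local element $x^{v_\ell}$ with $(x,\ell)$. For every set $G\supseteq W_j$ of shared elements of $X_j$, this replacement is an isomorphism
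\[ \Unf(X_j,G)\res(G\cup\el(\beta))\ \cong\ \Star(X_j,S,G)\res(G\cup\el(\beta^*)). \]
We show that $\beta\in M_j$ iff $\beta^*\in\tr(X_j,S,W_j)$.

If $\beta\in M_j$, take $V$ from Claim~2 and use the isomorphism for $G=W_j\cup V$. It gives $\beta^*\in\tr(X_j,S,W_j\cup V)$. This trace equals $\tr(X_j,S,W_j)$ because $W_j$ is an anchor.

Conversely, let $\beta^*\in\tr(X_j,S,W_j)$. The star is a union of $2r$ models, namely the two sides of each copy, which pairwise meet in $W_j$. By Lemma~\ref{lem:tree}(2), $\beta^*$ is derivable from the part of the star on $W_j\cup\el(\beta^*)$. The isomorphism for $G=W_j$ gives $\beta\in M_j$.

The two traces are equal, so the claim follows.

\medskip
Now let $\alpha\in\pcl(X)$, and choose a node $v$ on whose side it lies. By Claim~1, $\alpha^v\in\cl(M_1\cup M_2)$.

For (G1), suppose that $\el(\alpha)\subseteq|X_j|$. By Claim~3 and amalgamation, $\alpha^v\in M_j$. Hence $\alpha^v\in X_j^v$, that is, $\alpha\in X_j$.

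For (G2), Claim~3 and Lemma~\ref{lem:tree}(2) give
\[ \alpha^v\in\cl\bigl((M_1\cup M_2)\res(Z\cup\el(\alpha^v))\bigr). \]
Apply the projection $\pi$ that sends each copy of an element to its original. Then $\alpha\in\cl(E)$, where $E$ is a structure on $S\cup\el(\alpha)$ whose atoms have the form $\pi(\beta)$ with $\beta\in M_1\cup M_2$. It has at most $\nu(2r)\leq\nu(r^2)$ atoms. For each of them choose one such $\beta$ and a set $V$ as in Claim~2. Projecting the conclusion of that claim shows that $\pi(\beta)$ lies in the closure of $X\res(S\cup W_1\cup W_2\cup\el(\alpha)\cup V)$.

Let $U$ be the union of $S\cup W_1\cup W_2\cup\el(\alpha)$ and all the chosen sets $V$. Then $\#U\leq2w+r+r^2\nu(r^2)=3w$ and $\alpha\in\cl(X\res U)$. Since $\alpha$ is pure, Lemma~\ref{lem:gap} gives $\alpha\in\pcl(X\res U)$.
\end{proof}

\subsection{Recognizing the Gluing Property}

The next result does not assume amalgamation.

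\begin{thm}\label{thm:small}
If (G1) and (G2) hold for all matching pieces whose union has at most $n_1$ elements, then $\Phi$ has the gluing property.
\end{thm}
\begin{proof}
Let $X=X_1\cup X_2$ be the union of arbitrary matching pieces, and put $P=S\cup W_1\cup W_2$. For any $U\supseteq P$, the restrictions of the two pieces to $U$ still match, by Lemma~\ref{lem:anchor}(2). Define
\[ Y=\bigcup\{\pcl(X\res U)\mid U\subseteq|X|,\ \#U\leq3w\}. \]
Then $X\subseteq Y\subseteq\pcl(X)$.

Consider a pure rule instance with premises in $Y$. For each premise choose a set $U$ witnessing its membership in $Y$. Let $U^+$ consist of these sets, $P$, and the elements of the instance. Then $\#U^+\leq3pw+2w+k=n_1$, and the conclusion lies in $\pcl(X\res U^+)$. By (G2) for $X\res U^+$, it lies in $Y$. So $Y=\pcl(X)$, which is (G2) for $X$.

An atom of $Y$ over $|X_j|$ lies in $\pcl(X\res(U\cup P))$ for some $U$ with $\#(U\cup P)\leq5w\leq n_1$. By (G1) for this restriction, it belongs to $X_j$.
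\end{proof}

\section{Deciding Amalgamation}\label{sec:decide}

We search for a derivation of a gap while remembering, for each derived atom, only the type of an anchor. To combine derivations of several premises, we attach their pieces to a small structure containing the rule instance. This may destroy anchors, so we first single out the cases where it does not.

\subsection{Robust Configurations}

A \emph{configuration} consists of a finite saturated split structure $K$, a pure or mixed rule instance $\alpha_1\wedge\dots\wedge\alpha_m\to\alpha_0$ over $|K|$, and anchors $W_i$ for $S_i=\el(\alpha_i)$ in $K$, for $0\leq i\leq m$. Let $\tau_i$ be the type of $W_i$.

An \emph{attachment} is a tuple of pieces $(Y_i,S_i,W_i')$ of types $\tau_i$, for $1\leq i\leq m$, such that the sets $|Y_i|\setminus S_i$ are disjoint from $|K|$ and from each other. Its \emph{result} is $K^+=\pcl(K\cup Y_1\cup\dots\cup Y_m)$.

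\begin{defi}[Robust Configuration]
An attachment is \emph{harmless} if, for all $0\leq i\leq m$, the set $W_i$ is an anchor of type $\tau_i$ for $S_i$ in $K^+$. A configuration is \emph{robust} if all its attachments are harmless.
\end{defi}

\begin{lem}\label{lem:robust}
Assume the gluing property. A configuration is robust iff every attachment whose pieces have at most $n_2$ elements each is harmless.
\end{lem}
\begin{proof}
Take an attachment that is not harmless and has as few elements as possible. Since $K\subseteq K^+$, there are an index $i$ and a set $V$ of at most $r^2$ shared elements such that
\[ K^+\res S_i\supsetneq K\res S_i\qquad\text{or}\qquad\tr(K^+,S_i,W_i\cup V)\supsetneq\tr(K,S_i,W_i). \]
Put $D=K^+\res(S_i\cup W_i\cup V)$. No attachment whose result contains $D$ is harmless.

Suppose that some $Y_j$ has more than $n_2$ elements. Restricting $Y_j$ to $S_j\cup W_j'$ gives a smaller attachment, which is therefore harmless. The structure $K'=\pcl(K\cup\bigcup_{\ell\neq j}Y_\ell)$ contains $K$ and is contained in the result of that smaller attachment. By Lemma~\ref{lem:anchor}(2), $(K',S_j,W_j)$ is a piece of type $\tau_j$. It matches $(Y_j,S_j,W_j')$, and $K^+=\pcl(K'\cup Y_j)$.

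By (G2), each of the at most $\nu(w+r^2)$ atoms of $D$ can be derived by pure instances from $K'$ and at most $3w$ elements of $Y_j$. Restrict $Y_j$ to these elements together with $S_j\cup W_j'\cup V$. We obtain a piece of type $\tau_j$ with at most $n_2$ elements. The result of the new attachment still contains $D$, contradicting minimality.
\end{proof}

\subsection{The Decision Procedure}

A \emph{judgement} is a pair $(\tau,\alpha)$, where $\alpha$ is an atom over coloured elements and $\tau$ is the type of an anchor for $\el(\alpha)$. We identify judgements that differ by a renaming of elements, so there are finitely many. A judgement is \emph{realized} if $\alpha\in\cl(Y)$ for some piece $(Y,\el(\alpha),W)$ of type $\tau$. It is \emph{bad} if $\alpha$ is pure and does not belong to the first component of $\tau$. A piece realizing a bad judgement has a gap.

\begin{description}
\item[Step 1] Test (G1) and (G2) for all matching pieces whose union has at most $n_1$ elements. If a test fails, answer ``no''.
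\item[Step 2] Let $J$ consist of all $(\tau,\alpha)$ for which some piece $(X,\el(\alpha),W)$ of type $\tau$ with at most $w$ elements has $\alpha\in X$.
\item[Step 3] Using Lemma~\ref{lem:robust}, list the robust configurations with at most $n_1$ elements.
\item[Step 4] Whenever a listed configuration has $(\tau_i,\alpha_i)\in J$ for all $1\leq i\leq m$, add $(\tau_0,\alpha_0)$ to $J$. Repeat until $J$ no longer changes.
\item[Step 5] Answer ``no'' if $J$ contains a bad judgement, and ``yes'' otherwise.
\end{description}
If Step~1 succeeds, then $\Phi$ has the gluing property by Theorem~\ref{thm:small}. This justifies Step~3. In the next two lemmas we assume that Step~1 succeeds, and $J$ denotes the final set.

\begin{lem}\label{lem:sound}
Every judgement in $J$ is realized.
\end{lem}
\begin{proof}
This is clear after Step~2. For an application of Step~4, choose pieces $Y_i$ realizing $(\tau_i,\alpha_i)$ and rename their elements to form an attachment. By robustness, $(K^+,S_0,W_0)$ is a piece of type $\tau_0$. Every premise $\alpha_i$ lies in $\cl(Y_i)\subseteq\cl(K^+)$, so $\alpha_0\in\cl(K^+)$.
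\end{proof}

\begin{lem}\label{lem:complete}
If $\Phi$ does not amalgamate, then $J$ contains a bad judgement.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:gap}, some finite saturated split structure $X_0$ has a gap $\gamma$. We extend it to a chain $X_0\subseteq X_1\subseteq\cdots$ of finite saturated split structures, each inducing the previous one.

A \emph{task} consists of sets $S,W$ of elements already constructed and a piece $(Y,S,W')$, up to renaming outside $S$. There are countably many tasks, and we schedule them so that each is eventually treated. Suppose that a task is treated at stage $n$. If $(X_n,S,W)$ is a piece of the same type as $(Y,S,W')$, rename $Y$ so that the two match and put $X_{n+1}=\pcl(X_n\cup Y)$. By (G1), this induces $X_n$. Otherwise put $X_{n+1}=X_n$.

The union $X_\omega$ is saturated and induces every $X_n$, so $\gamma$ is still a gap. An anchor in $X_\omega$ is an anchor of the same type at every stage that contains it and its set $S$. Consequently:
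\begin{quote}
$(*)$ If $S$ has an anchor of type $\tau$ in $X_\omega$, then every piece $(Y,S,W')$ of type $\tau$ has a homomorphism to $X_\omega$ that fixes $S$.
\end{quote}

For each $\alpha\in\cl(X_\omega)$, choose an anchor $W_\alpha$ for $\el(\alpha)$ in $X_\omega$, and let $\tau_\alpha$ be its type. We show by induction on derivations that $(\tau_\alpha,\alpha)\in J$. If $\alpha\in X_\omega$, apply Step~2 to $X_\omega\res(\el(\alpha)\cup W_\alpha)$.

Otherwise $\alpha=\alpha_0$ is derived by an instance $\alpha_1\wedge\dots\wedge\alpha_m\to\alpha_0$. Let $K$ be the substructure of $X_\omega$ induced on the elements of this instance and the anchors $W_{\alpha_i}$. This gives a configuration with types $\tau_{\alpha_i}$ and at most $k+(p+1)w\leq n_1$ elements.

For any attachment, $(*)$ provides a homomorphism $K\cup Y_1\cup\dots\cup Y_m\to X_\omega$ that fixes $|K|$. As $X_\omega$ is saturated, it is also a homomorphism from $K^+$. By Lemma~\ref{lem:anchor}(2), the attachment is harmless. So the configuration is robust, and Step~4 and the induction hypothesis give $(\tau_\alpha,\alpha)\in J$.

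In particular, $J$ contains the bad judgement $(\tau_\gamma,\gamma)$.
\end{proof}

\begin{thm}\label{thm:decide}
Steps 1--5 answer ``yes'' iff $\Phi$ amalgamates. They run in time
\[ \|\Phi\|^{O(1)}\cdot2^{(kpqr^r)^{O(r^2)}}, \]
where $\|\Phi\|$ is the length of $\Phi$.
\end{thm}
\begin{proof}
If $\Phi$ amalgamates, Step~1 succeeds by Theorem~\ref{thm:gluing}. By Lemmas~\ref{lem:sound} and~\ref{lem:gap}, no judgement in $J$ is bad. If $\Phi$ does not amalgamate, then either Step~1 fails or Lemma~\ref{lem:complete} applies.

We have $w\leq(qr^r)^{O(1)}$ and $n_2\leq(qr^r)^{O(r)}$. Every structure examined, including stars and results of attachments, has at most $n=n_1+pn_2\leq(kpqr^r)^{O(r)}$ elements. There are $2^{O(qn^r+pn)}$ such structures with colours and $O(p)$ distinguished subsets, and the same bound holds for the number of judgements. Each structure has at most $\|\Phi\|n^k$ rule instances. Closures, anchor tests and the iteration in Step~4 take time polynomial in these quantities.
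\end{proof}

\section{Ground Interpolation in Theories and Theory Extensions}\label{sec:ext}

\subsection{Case 1: The Term Depth Is Bounded}

\begin{thm}\label{thm:main}
Ground interpolation and general ground interpolation are decidable for Horn theories of bounded term depth. For function-free Horn theories both problems are \textsc{2ExpTime}-complete. If, in addition, the arities are bounded by a fixed $r\geq3$, both are \textsc{ExpTime}-complete.

The same holds for amalgamation and strong amalgamation of the class of finite models.
\end{thm}
\begin{proof}
Decidability follows from Theorem~\ref{thm:bgr}, Lemma~\ref{lem:strong}, and Theorems~\ref{thm:translate} and~\ref{thm:decide}. The proof of Lemma~\ref{lem:strong} also applies to the class of finite models.

Let $\T$ be function-free, with $c$ constants and arities at most $r$, where $r\geq2$. Then $\Phi_\T$ also has arities at most $r$, and its parameters $k$ and $p$ are polynomial in the size of $\T$. The parameter $q$ is at most $(c+1)^r$ times a polynomial, and $\|\Phi_\T\|$ is at most exponential. So the bound of Theorem~\ref{thm:decide} is doubly exponential, and singly exponential for fixed $r$.

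The lower bounds are \cite[Theorems~1.1 and~1.2]{Ryd2}. They state that distinguishing relational Horn sentences whose finite models have strong amalgamation from those whose finite models lack amalgamation is \textsc{2ExpTime}-hard, and \textsc{ExpTime}-hard for arity three. As here, empty common substructures are allowed.
\end{proof}

If one prefers to amalgamate only over nonempty substructures, it suffices to add a constant to the signature before running the procedure. The hypothesis on model completions used for symbol elimination in \cite{SS18} can be checked in the same way.

\begin{cor}\label{cor:mc}
It is decidable whether a one-sorted Horn theory of bounded term depth has a model completion.
\end{cor}
\begin{proof}
If a theory has a model completion, then its nonempty models have the amalgamation property \cite{CK}. Conversely, a locally finite universal Horn theory in a finite signature has a model completion if it has this property \cite{Whe}. Theories of bounded term depth are locally finite. So we apply Theorem~\ref{thm:main} after adding a constant.
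\end{proof}

\begin{rem}
A positive answer for ground interpolation also certifies a method for computing interpolants. Let $A,B$ be ground formulae with nonempty sets $C_A,C_B$ of additional constants, and with terms reduced to depth at most $d$. Write $\Phi_\T[C]$ for the conjunction of all rule instances over $C$, with $\bot$ read as false. Then $A\wedge B\models_\T\bot$ iff
\[ (A\wedge\Phi_\T[C_A])\ \wedge\ (B\wedge\Phi_\T[C_B]) \]
is propositionally unsatisfiable. Indeed, a satisfying assignment is a pair of compatible models, and (T2) applies to the closure of their union; the converse is (T1). A propositional interpolant of the two conjuncts is then a ground interpolant of $A$ and $B$.
\end{rem}

\subsection{Case 2: The Term Depth Is Unbounded}

One might hope to replace bounded term depth by locality. An extension $\T_0\subseteq\T_0\cup\K$ by new function symbols is \emph{local} if, to refute a finite set $G$ of ground clauses, one needs only those instances of $\K$ whose extension terms are ground terms occurring in $\K$ or $G$.

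We use the following criterion \cite{SS05,SS18}. Suppose that $\K$ is flat and linear; this holds, in particular, if each clause has just one extension term, of the form $f(x)$. A \emph{weak partial model} is a model of $\T_0$ with partial extension functions that satisfies every instance of $\K$ whose terms are all defined. If every weak partial model embeds into a total model of $\T_0\cup\K$, preserving the defined values, then the extension is local.

\begin{thm}\label{thm:undec}
Ground interpolation is undecidable for local extensions $\T_0\cup\K$ in which $\T_0$ is a function-free Horn theory and $\K$ consists of flat, linear Horn clauses with one unary function symbol.
\end{thm}
\begin{proof}
We reduce from Post's correspondence problem. As in the lower bounds of \cite{Ryd2}, two elements on opposite sides start a computation on the common part.

Let $(u_i,v_i)$, $1\leq i\leq n$, be pairs of nonempty words over $\{0,1\}$. Build a finite directed graph with distinct states $s_0,s_1$ and edges labelled $(j,e)\in\{1,2\}\times\{0,1\}$, meaning that head $j$ reads $e$. For each $i$, include a path from $s_0$ to $s_1$ and a path from $s_1$ to $s_1$, with new inner states, along which head~1 reads $u_i$ and then head~2 reads $v_i$. The instance has a solution iff both heads read the same word along some walk from $s_0$ to $s_1$.

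The theory $\T_0$ says that the unary labels $L_0,L_1,L_*$ are pairwise disjoint, and contains
\[ P(y,x)\wedge Q(z,x)\to R_{s_0}(y,z,x,x),\qquad R_{s_1}(y,z,x_1,x_2)\wedge L_*(x_1)\wedge L_*(x_2)\to\bot. \]
We call these the start and final clauses. For each edge $s\to s'$ labelled $(1,e)$, the set $\K$ contains
\[ R_s(y,z,x_1,x_2)\wedge L_e(x_1)\to R_{s'}(y,z,f(x_1),x_2), \]
and it contains the corresponding clause for $x_2$ for each edge labelled $(2,e)$.

\emph{Locality.} Add an unlabelled element $\infty$ to a weak partial model. Use it as $f(\infty)$ and as every undefined value of $f$. Add all $R_s$-atoms with $\infty$ in the third or fourth position, and no other atoms. This gives a total model extending the partial one.

\emph{A solution prevents sub-amalgamation.} Let $e_1\dots e_m$ be the common word. Let $\Cc$ be an $f$-chain $c_1,\dots,c_{m+1}$ labelled $e_1,\dots,e_m,*$, with $f(c_{m+1})=c_{m+1}$. Obtain $\A$ by adding a fixed point $a$ of $f$ with $P(a,c_1)$. Obtain $\B$ by adding a fixed point $b$ with $Q(b,c_1)$. Both are models with no $R_s$-atoms. Any amalgam would satisfy $R_{s_1}(a,b,c_{m+1},c_{m+1})$, violating the final clause.

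\emph{Without a solution, sub-amalgamation holds.} Let models $\A,\B$ intersect in a substructure $\Cc$, and take their union. Consider all $y,z,c$ with $P(y,c)$ and $Q(z,c)$, where $y$ and $z$ lie outside $\Cc$ and in different models. Then $c$ and its whole $f$-orbit lie in $\Cc$. Add $R_s(y,z,f^i(c),f^j(c))$ whenever, along some walk from $s_0$ to $s$, the two heads read the labels of the first $i$ and the first $j$ terms of $c,f(c),\dots$, respectively.

An instance of the start clause with true premises either lies in one of the two models or has just been satisfied. Every other clause has a premise containing all its variables. If that premise is an old atom, the instance lies in one model and holds there. The new atoms are closed under $\K$ by construction. If a new atom violated the final clause, both heads would have stopped at the first position labelled $*$. They would then have read the same word, giving a solution. So we have constructed an amalgam, and Theorem~\ref{thm:bgr} completes the proof.
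\end{proof}

\section{Conclusions, Summary of Results}

\subsection{Ground Interpolation and Amalgamation}

For Horn theories of bounded term depth, the amalgamation criterion for ground interpolation can be checked by an algorithm. The table collects the results; the lower bounds in its first two rows are from \cite{Ryd2}.

\begin{center}
\begin{tabular}{|l|l|}
\hline
Horn theories & Ground interpolation\\
\hline\hline
function-free, fixed arity bound $r\geq3$ & \textsc{ExpTime}-complete\\
function-free & \textsc{2ExpTime}-complete\\
bounded term depth, e.g.\ stratified & decidable\\
local extensions with one unary function & undecidable\\
\hline
\end{tabular}
\end{center}

\subsection{Future Work}

The method relies on least models, so it does not cover clauses with several positive literals. It also uses a bound on the number of generators that occur in one atom. Such a bound fails in some locally finite theories, for instance in semilattices. We do not know whether ground interpolation is decidable for all Horn theories that are both local and locally finite.

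\end{document}
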